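\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SLD}{\mathrm{SLD}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
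\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Short proofs for annular webs]{Short proofs for chromatic symmetric
functions of annular webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oh and Yoon that the chromatic
symmetric function of an annular web admits a Shareshian--Wachs involution and
equals the image of the web under Turaev's isomorphism. The new step is to
recolor a two-colored circle gradually while counting the strands to the left
of the moving point. We also obtain their hook Schur formula by
inclusion--exclusion, and their HOMFLY--PT formula without LLT functions.
\end{abstract}

\maketitle

\section{Introduction}

An annular web $w$ gives rise to two functions. The first is its image
$\calX_w$ under Turaev's isomorphism~\cite{Tur88}, which is defined by
characters of the Hecke algebra. The second, introduced by Oh and
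Yoon~\cite{OY26}, is the sum
\[
    X_w=\sum_{c\in\calC(w)}q^{\inv_w(c)}x^c
\]
over the colorings of $w$. It generalizes the chromatic quasisymmetric function
of a unit interval graph~\cite{SW16}. Oh and Yoon proved that the two functions
are equal, and found formulas for the hook Schur coefficients and for the
HOMFLY--PT polynomial $P_w$.

\subsection{Overview}

In this paper, we give simpler proofs of these results. The notation is
explained in the sections where they are proved. The main theorem is the
following.

\begin{theoremA}[\cite{OY26}]
\label{thm.A}
Let $w$ be an annular web. For every $i\geq1$, the set $\calC(w)$ carries an
involution that leaves $\inv_w(c)$ unchanged and exchanges the exponents of
$x_i$ and $x_{i+1}$ in $x^c$. The function $X_w$ is symmetric, and
$X_w=\calX_w$.
\end{theoremA}

The involution exchanges two colors along certain circles, and the difficulty
is to show that it preserves $\inv_w$. In~\cite{OY26}, this is deduced from two
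global identities, each involving both merges and splits. One is found by
tracking monochromatic loops, and the other comes from the turning tangent
theorem. Kim and Oh~\cite{KO26} treat a related involution by induction. We
instead exhibit one integer that changes by the required amount at each merge
and does not change anywhere else (Lemma~\ref{lem.balance}). The equality
$X_w=\calX_w$ is then read off from the diagonal entries of the matrix of $w$
(Proposition~\ref{prop.diag}).

The two formulas have short proofs as well.

\begin{theoremA}[\cite{OY26}]
\label{thm.B}
If $w$ has degree $n$ and $\lambda\vdash n$ is a hook, then
\[
    [s_\lambda]X_w=\sum_{T\in\calT_\lambda(w)}q^{\inv_w(T)}
    \in\BZ_{\geq0}[q^{\pm1}].
\]
\end{theoremA}

\begin{theoremA}[\cite{OY26}]
\label{thm.C}
Suppose that $w$ has degree $n$ and has thickness $\alpha$ along a radial cut
$I$. Put $b_0=b_{n+1}=0$ and
\[
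    b_j=\sum_{\calL\in\SLD(w,I)}\ \sum_{\tau\in\SYT(j,1^{n-j})}
    q^{\inv_\calL(\tau)}\qquad(1\leq j\leq n).
\]
Then
\[
    P_w=\frac{1}{[\alpha]!\,(q-q^{-1})^n}
    \sum_{k=0}^n(-1)^{n-k}(b_k+b_{k+1})\,a^{2k-n}.
\]
\end{theoremA}

Besides basic facts on symmetric functions and Hecke algebras, we quote two
classical results, both of which also appear in~\cite{OY26}. They are Young's
rule~\eqref{eqn.young} and, for Theorem~\ref{thm.C} only, the description of
the HOMFLY--PT polynomial as a specialization, in the form~\eqref{eqn.markov}.
We take only definitions from~\cite{OY26}. Its results on web LLT functions are
neither used nor reproved.

\subsection{Organization}

Section~\ref{sec.prelim} fixes conventions. Theorems~\ref{thm.A}, \ref{thm.B},
and~\ref{thm.C} are proved in Sections~\ref{sec.chrom}, \ref{sec.hook},
and~\ref{sec.homfly}, respectively. A remark after each argument compares it
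with earlier work.

\section{Preliminaries}
\label{sec.prelim}

\subsection{Symmetric functions}

We work over $\BQ(q)$, with $[k]=(q^k-q^{-k})/(q-q^{-1})$ and the corresponding
factorials and binomial coefficients. For a composition $\alpha$, put
$[\alpha]!=\prod_j[\alpha_j]!$. We write $s_\lambda$ and $h_\alpha$ for the
Schur and complete homogeneous functions. Pairing a symmetric function $f$ with
them under the Hall inner product gives $[s_\lambda]f$ and $[x^\alpha]f$,
respectively.

\subsection{Annular links}

The Hecke algebra $H_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$, subject
to the braid relations and $(\sigma_j-q)(\sigma_j+q^{-1})=0$. Thus
$U_j:=q-\sigma_j$ satisfies $U_j^2=[2]U_j$. Its irreducible modules $V_\lambda$
are indexed so that $\sigma_j=q$ on $V_{(n)}$. Turaev's isomorphism sends the
annular closure of $z\in H_n$ to
\[
    \ch(z):=\sum_{\lambda\vdash n}\Tr_{V_\lambda}(z)\,s_\lambda;
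\]
see \cite[Section~2.2]{GW23}.

The algebra $H_n$ acts on the span of the words $u=u_1\cdots u_n$ with integer
letters by
\begin{equation}
\label{eqn.action}
    U_ju=
    \begin{cases}
        q^{\sgn(u_{j+1}-u_j)}(u+u'), & u_j\neq u_{j+1},\\
        0, & u_j=u_{j+1},
    \end{cases}
\end{equation}
where $u'$ is $u$ with the letters in positions $j$ and $j+1$ exchanged. This
is the standard action on permutation modules~\cite{DJ86}. Indeed, after each
word with $d$ inversions is multiplied by $(-q)^d$, it takes the familiar form
$\sigma_ju=u'$ for $u_j<u_{j+1}$ and $\sigma_ju=qu$ for $u_j=u_{j+1}$.

Let $\langle z\rangle_u$ be the coefficient of $u$ in $zu$. Young's rule says
that, for any weak composition $\mu$ of $n$, the span of the words of content
$\mu$ contains $V_\lambda$ with multiplicity $[x^\mu]s_\lambda$. Equivalently
(see also~\cite{Ram91}),
\begin{equation}
\label{eqn.young}
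    \ch(z)=\sum_{u\in\BZ_{>0}^n}\langle z\rangle_u\,x_{u_1}\cdots x_{u_n}.
\end{equation}

The antisymmetrizer in $H_k$ is
\[
    E_k=\frac{\sum_{\pi\in S_k}(-q)^{-\ell(\pi)}\sigma_\pi}
             {\sum_{\pi\in S_k}q^{-2\ell(\pi)}},
\]
where $\sigma_\pi$ is the positive permutation braid of $\pi$. It satisfies
\begin{equation}
\label{eqn.E}
    E_kU_j=[2]E_k,
    \qquad\quad
    E_kv=v\ \text{ if }\ U_jv=[2]v\text{ for all }j.
\end{equation}
For the first property, pair $\pi$ with $\pi\circ(j,j+1)$ to see that
$E_k\in H_kU_j$. For the second, note that $\sigma_\pi v=(-q)^{-\ell(\pi)}v$.

\subsection{Annular webs}

Let $\BA=[0,1]\times(\mathbb R/\BZ)$, with the second coordinate pointing up.
An \emph{annular web} is a finite trivalent graph $w\subset\BA$, possibly with
circle components, whose edges $e$ run upward and have thicknesses
$t(e)\in\BZ_{>0}$. Each vertex is a \emph{merge} of two edges of thicknesses
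$k,l$ into one of thickness $k+l$, or a \emph{split}, which is the reverse. We
may assume that the vertices have distinct heights. A \emph{radial cut} $I$ is
a horizontal segment across $\BA$ that misses the vertices. The thicknesses
along $I$, read from the left, form a composition
$\alpha=(\alpha_1,\dots,\alpha_r)$ of the \emph{degree} $n$ of $w$.

Cut $w$ open along $I$ and replace each edge $e$ by $t(e)$ parallel strands.
Let $Y_j\in H_n$ act on the $k+l$ strands through the $j$-th vertex from the
bottom, by $E_{k+l}$ at a split and by $\qbinom{k+l}{k}E_{k+l}$ at a merge. The
skein class of $w$ is the closure of
\[
    z_w:=\cdots Y_2Y_1E_\alpha,
    \qquad E_\alpha:=E_{\alpha_1}\otimes\cdots\otimes E_{\alpha_r},
\]
so that $\calX_w=\ch(z_w)$. This is the usual normalization, in which removing
a digon produces the factor $\qbinom{k+l}{k}$.

\section{Chromatic symmetric functions}
\label{sec.chrom}

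In this section, we prove Theorem~\ref{thm.A}. It is the union of
Theorems~\ref{thm.SW} and~\ref{thm.Turaev}.

\subsection{Definitions}

A \emph{coloring} $c$ gives each edge $e$ a set $c(e)$ of $t(e)$ integers, in
such a way that at each vertex the set on the thickest edge is the disjoint
union of the other two. Let $\calC(w)$ be the set of colorings by positive
integers. If the sets entering a merge are $A$ on the left and $B$ on the
right, the merge contributes
\[
    \inv(B,A):=\sum_{i\in A,\ j\in B}\sgn(j-i),
\]
and $\inv_w(c)$ is the sum of these contributions.

The edges carrying a given color $i$ form disjoint \emph{loops}, that is,
embedded upward circles. Their number is the exponent of $x_i$ in $x^c$. A loop
meets $I$ exactly once, so this exponent is also the number of times $i$ occurs
along $I$.

\subsection{Shareshian--Wachs involution}

Fix $i\geq1$ and $c\in\calC(w)$, and call an edge \emph{active} if it carries
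exactly one of $i$ and $i+1$. At an endpoint of an active edge there are two
possibilities. Either the same color continues along one further active edge,
and the third edge carries neither color; or the two thinner edges carry $i$
and $i+1$ separately, and the thickest edge carries both. In the second case we
call the vertex a \emph{turn}.

The active edges therefore form disjoint circles, which we call \emph{chains}.
Orient each chain $g$ upward along the color $i$ and downward along the color
$i+1$. Its winding number $\omega(g)$ is its signed number of crossings with
$I$. Exchanging $i$ and $i+1$ along a chain gives another coloring.
Following~\cite{OY26}, let $\SW_i(c)$ be the result of doing so along every
chain with $\omega(g)\neq0$.

If a merge $m$ is a turn, put $\epsilon(m)=1$ when $i$ enters from the left and
$\epsilon(m)=-1$ when it enters from the right. This is the contribution of the
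pair $\{i,i+1\}$ to $\inv_w(c)$ at $m$.

\begin{lemma}
\label{lem.balance}
If $\omega(g)\neq0$, then $\sum_m\epsilon(m)=0$, where $m$ runs over the merges
at which $g$ turns.
\end{lemma}

\begin{proof}
Lift the colored web to the strip $[0,1]\times\mathbb R$. Since
$\omega(g)\neq0$, the chain lifts to a path $\tilde g$ that is infinite in both
directions. Let a point $p$ travel along $\tilde g$, and at each moment let $i$
and $i+1$ be exchanged on the whole part of $\tilde g$ behind $p$. In this
partly recolored web, put
\[
    N(p):=\#\{\text{points of color $i+1$ at the height of $p$ and strictly to
    its left}\}.
\]

The color $i+1$ still forms disjoint upward paths, with no endpoint other than
$p$. Between turns, none of these paths can pass from one side of $p$ to the
other, so $N(p)$ is constant.

At a turn, $p$ moves from one of two adjacent edges to the other. Only the one
not containing $p$ can change the count. At a merge, $p$ arrives along the
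color $i$ and leaves along the color $i+1$. Before the turn, the edge not
containing $p$ has color $i+1$ because it has not yet been recolored. After the
turn, the edge not containing $p$ has color $i+1$ because it has just been
recolored. At a split, the same holds with the two colors interchanged. Near
$p$, the horizontal line through $p$ thus changes as follows:
\[
    \text{merge:}\quad(p,\ i+1)\longleftrightarrow(i+1,\ p),
    \qquad\quad
    \text{split:}\quad(p,\ i)\longleftrightarrow(i,\ p).
\]
At a merge $m$, the point $p$ moves to the right exactly when $\epsilon(m)=1$.
Hence $N(p)$ changes by $\epsilon(m)$ at a merge and by $0$ at a split.

After one circuit of $g$, the point $p$ and the partly recolored web are a
vertical translate of what they were at the start. So the total change of
$N(p)$ is zero.
\end{proof}

\begin{theorem}
\label{thm.SW}
The map $\SW_i$ is an involution of $\calC(w)$ that preserves $\inv_w$ and
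exchanges the exponents of $x_i$ and $x_{i+1}$. In particular, $X_w$ is
symmetric.
\end{theorem}

\begin{proof}
The map keeps the chains and reverses those with $\omega(g)\neq0$. So it is an
involution, and it negates $\sum_g\omega(g)$, which is the exponent of $x_i$
minus that of $x_{i+1}$. It preserves the sum of these two exponents and all
other exponents. Hence it exchanges the two.

Any third color compares in the same way with $i$ as with $i+1$. Recoloring a
chain therefore changes $\inv_w$ by $-2\sum_m\epsilon(m)$, which is zero for
the recolored chains by Lemma~\ref{lem.balance}.
\end{proof}

\begin{remark}
The involution is that of \cite[Section~3.2]{OY26}, which builds
on~\cite{SW16,KO26}; what is new is the proof of Lemma~\ref{lem.balance}. The
idea of a moving defect that records the strands on one side of it was
suggested by the quantum group currents of lattice models~\cite{BF91}.
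\end{remark}

\subsection{Agreement with Turaev's isomorphism}

For a word $u$, put $\inv(u)=\sum_{s<t}\sgn(u_t-u_s)$. For a set $A$ of $k$
integers, let $v_A$ be the sum of the $k!$ words that list $A$ in some order.
Inserting the letters in increasing order shows that
\begin{equation}
\label{eqn.mahon}
    \sum_{u\text{ an ordering of }A}q^{\inv(u)}=[k]!.
\end{equation}

\begin{lemma}
\label{lem.E}
Let $u$ be a word of length $k$. If $u$ repeats a letter, then $E_ku=0$. If $u$
is an ordering of a set $A$, then $E_ku=q^{\inv(u)}v_A/[k]!$.
\end{lemma}

\begin{proof}
Apply $E_kU_j=[2]E_k$ to $u$ and to $u'$. By~\eqref{eqn.action}, the vector
$y=q^{-\inv(u)}E_ku$ is unchanged when two adjacent letters of $u$ are
exchanged, and it vanishes when they are equal. This proves the first claim.
For the second, \eqref{eqn.action} gives $U_jv_A=[2]v_A$ for all $j$. Hence
$v_A=E_kv_A=[k]!\,y$ by \eqref{eqn.E} and~\eqref{eqn.mahon}.
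\end{proof}

Cut a word $u$ of length $n$ into blocks of lengths $\alpha_1,\dots,\alpha_r$,
and let $\inv_\alpha(u)$ be the sum of $\inv$ over the blocks. We write
$c\sim u$ if the blocks are orderings of the successive color sets of $c$
along $I$.

\begin{proposition}
\label{prop.diag}
For every word $u$ of length $n$,
\[
    \langle z_w\rangle_u
    =\frac{q^{\inv_\alpha(u)}}{[\alpha]!}\sum_{c\sim u}q^{\inv_w(c)}.
\]
\end{proposition}

\begin{proof}
If a block repeats a letter, both sides vanish. Otherwise the blocks are
orderings of sets $A_1,\dots,A_r$, and Lemma~\ref{lem.E} gives
$E_\alpha u=q^{\inv_\alpha(u)}v_{A_1}\cdots v_{A_r}/[\alpha]!$, where the
product is concatenation. Now apply the vertices from bottom to top. A split
acts by
\[
    E_{k+l}\,v_C=v_C=\sum_{A\sqcup B=C,\ |A|=k}v_Av_B.
\]
By Lemma~\ref{lem.E} and~\eqref{eqn.mahon}, a merge acts by
\[
    \qbinom{k+l}{k}E_{k+l}\,v_Av_B=
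    \begin{cases}
        q^{\inv(B,A)}\,v_{A\cup B}, & A\cap B=\emptyset,\\
        0, & \text{otherwise}.
    \end{cases}
\]
These are the coloring rules. So $v_{A_1}\cdots v_{A_r}$ is sent to the sum of
$q^{\inv_w(c)}v_{B_1}\cdots v_{B_r}$ over the colorings $c$ of the cut-open web
with bottom sets $A_1,\dots,A_r$, where $B_1,\dots,B_r$ are the top sets of
$c$. The coefficient of $u$ in $v_{B_1}\cdots v_{B_r}$ is $1$ if $B_j=A_j$ for
all $j$, that is, if $c$ closes up to a coloring of $w$. It is $0$ otherwise.
\end{proof}

\begin{theorem}
\label{thm.Turaev}
For every annular web $w$, we have $X_w=\calX_w$.
\end{theorem}

\begin{proof}
If $c\sim u$, then $x_{u_1}\cdots x_{u_n}=x^c$. By \eqref{eqn.young},
Proposition~\ref{prop.diag}, and~\eqref{eqn.mahon},
\[
    \ch(z_w)=\sum_{c\in\calC(w)}q^{\inv_w(c)}x^c
    \sum_{u\,:\,c\sim u}\frac{q^{\inv_\alpha(u)}}{[\alpha]!}=X_w.\qedhere
\]
\end{proof}

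\begin{remark}
Oh and Yoon apply Young's rule to closed braids and then pass to webs. Treating
thick edges directly makes that passage unnecessary. The split and merge
formulas above are those of the quantum exterior algebra, well known from web
calculus~\cite{MOY98,CKM14}. At $q=1$, the same sweep past the vertices is used
by Pylyavskyy \cite[Section~3.1]{Pyl26}. A closely related character formula
for star networks is due to Clearwater and Skandera~\cite{CS20}.
\end{remark}

\section{Hook Schur coefficients}
\label{sec.hook}

\subsection{Arrays and tableaux}

For loops $L$ and $L'$, write $L\prec L'$ if they are disjoint and $L$ is on
the left. A coloring with $x^c=x^\beta$ is recorded by the \emph{$w$-array} $T$
of shape $\beta$ whose $i$-th row lists the loops of color $i$ in the order
$T_{i,1}\prec T_{i,2}\prec\cdots$. We put $\inv_w(T)=\inv_w(c)$.

To each cell $(i,j)$ with $i>1$ and $j\leq\min(\beta_i,\beta_{i-1}+1)$, Oh and
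Yoon attach an operation that trades the tails $(T_{i-1,k})_{k\geq j}$ and
$(T_{i,k})_{k>j}$. It exchanges the colors $i-1$ and $i$ on the circles of
nonzero winding number in the symmetric difference of these tails. An array is
a \emph{$w$-tableau} if none of these operations yields a $w$-array.

For a hook $\lambda$ with $\ell$ rows, we must have $j=1$, and the second tail
is empty. The operation then just moves row $i-1$ behind $T_{i,1}$. So the set
$\calT_\lambda(w)$ of $w$-tableaux consists of the arrays of shape $\lambda$
with
\begin{equation}
\label{eqn.tableau}
    T_{i,1}\nprec T_{i-1,1}\qquad(2\leq i\leq\ell).
\end{equation}

\subsection{Proof of Theorem~\ref{thm.B}}

Given $S\subseteq\{2,\dots,\ell\}$, group the rows of $\lambda$ into
\emph{runs} by joining rows $i-1$ and $i$ whenever $i\in S$. Let $\lambda^S$ be
the composition that lists the numbers of boxes in the runs. Let $\calA^S$ be
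the set of arrays of shape $\lambda$ with $T_{i,1}\prec T_{i-1,1}$ for all
$i\in S$.

Concatenate the rows of each run, last row first. Since every row after the
first has one box, this is a bijection from $\calA^S$ to the arrays of shape
$\lambda^S$. It preserves $\inv_w$: two loops entering the same merge
intersect, so they lie in different runs, and their colors keep their relative
order. Inclusion--exclusion on the conditions~\eqref{eqn.tableau} now gives
\[
    \sum_{T\in\calT_\lambda(w)}q^{\inv_w(T)}
    =\sum_S(-1)^{|S|}\,[x^{\lambda^S}]X_w
    =\Big\langle X_w,\ \sum_S(-1)^{|S|}h_{\lambda^S}\Big\rangle.
\]
Replace loops by positive integers and $\prec$ by $\leq$. Then
\eqref{eqn.tableau} defines semistandard tableaux, and the same
inclusion--exclusion gives $\sum_S(-1)^{|S|}h_{\lambda^S}=s_\lambda$. This
proves the theorem. \qed

\begin{remark}
This is the classical inclusion--exclusion for ribbon Schur functions; for hook
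coefficients of graphs, compare~\cite{Kal15,SW16}. It replaces the planar
analysis of invertible cells and the sign-reversing involution in
\cite[Section~4]{OY26}.
\end{remark}

\section{The HOMFLY--PT polynomial}
\label{sec.homfly}

\subsection{The HOMFLY--PT specialization}

For $z\in H_n$, let $P_n(z)$ be obtained from $\ch(z)$ by sending each power
sum $p_m$ to $(a^m-a^{-m})/(q^m-q^{-m})$. By definition, $P_w=P_n(z_w)$.
Ocneanu's theorem (see \cite{Jon87,Wen88}) says that $P_n$ is the Markov trace
that computes the framed HOMFLY--PT polynomial. In our normalization, with
$\delta=(a-a^{-1})/(q-q^{-1})$ and $y,y'\in H_{n-1}$,
\begin{equation}
\label{eqn.markov}
    P_1(1)=\delta,\qquad P_n(y)=\delta P_{n-1}(y),\qquad
    P_n(y\sigma_{n-1}y')=aP_{n-1}(yy').
\end{equation}
These rules determine $P_n$, because $H_n$ is spanned by $H_{n-1}$ and
$H_{n-1}\sigma_{n-1}H_{n-1}$.

Let $\Omega_n$ be the set of the $2^n$ words $u$ with $u_s=\pm s$ for all $s$,
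and let $\nu(u)$ be the number of negative letters of $u$.

\begin{proposition}
\label{prop.markov}
For every $z\in H_n$,
\[
    (q-q^{-1})^nP_n(z)
    =\sum_{u\in\Omega_n}a^{\nu(u)}(-a^{-1})^{n-\nu(u)}\langle z\rangle_u.
\]
\end{proposition}

\begin{proof}
For $n=1$ and $z=1$, both sides are $a-a^{-1}$. Let $n\geq2$ and
$y,y'\in H_{n-1}$. Each $v\in\Omega_{n-1}$ extends to two words $v^-$ and $v^+$
in $\Omega_n$, by appending $-n$ with weight $a$ or $n$ with weight $-a^{-1}$.
The elements $y,y'$ do not touch the last letter, so
$\langle y\rangle_{v^\pm}=\langle y\rangle_v$.

For the same reason, a term in which $\sigma_{n-1}$ moves the last letter
contributes nothing to $\langle y\sigma_{n-1}y'\rangle_{v^\pm}$. That letter is
the largest in $v^+$ and the smallest in $v^-$, so \eqref{eqn.action} gives
\[
    \langle y\sigma_{n-1}y'\rangle_{v^+}=0,\qquad
    \langle y\sigma_{n-1}y'\rangle_{v^-}=(q-q^{-1})\langle yy'\rangle_v.
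\]
Thus the right-hand side, divided by $(q-q^{-1})^n$,
satisfies~\eqref{eqn.markov}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.C}}

The set $\SLD(w,I)$ of \emph{standard labeled loop decompositions} consists of
the colorings $\calL$ with $\calL\sim12\cdots n$. The \emph{attacks} of $\calL$
form a multiset of ordered pairs. There is one attack $(s,t)$ for each $s<t$ in
a common block, and one for each merge that $s$ enters from the left and $t$
from the right. For a standard tableau $\tau$, an attack $(s,t)$ counts $+1$ if
$t$ lies in a later row than $s$, or in the same row with $t<s$. It counts $-1$
otherwise, and $\inv_\calL(\tau)$ is the total.

Let $u\in\Omega_n$. Renaming each label $s$ as $u_s$ is a bijection from
$\SLD(w,I)$ to the colorings $c\sim u$, under which
\[
    \inv_\alpha(u)+\inv_w(c)=\sum_{\text{attacks }(s,t)}\sgn(u_t-u_s).
\]
Let $\tau_u$ be the standard hook tableau whose first row consists of $1$ and
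all $s\geq2$ with $u_s<0$. Whatever the sign of $u_1$, listing the positions
$s$ by increasing $u_s$ reads the first row of $\tau_u$ backward and then the
remaining rows in order. So the sum above is $\inv_\calL(\tau_u)$, and
Proposition~\ref{prop.diag} becomes
\[
    [\alpha]!\,\langle z_w\rangle_u
    =\sum_{\calL\in\SLD(w,I)}q^{\inv_\calL(\tau_u)}.
\]
Sum this over the words with $\nu(u)=k$. Those with $u_1=-1$ correspond
bijectively to the standard hook tableaux with $k$ boxes in the first row, and
those with $u_1=1$ to the ones with $k+1$ boxes. The result is $b_k+b_{k+1}$,
and Proposition~\ref{prop.markov} gives the theorem. \qed

\begin{remark}
Proposition~\ref{prop.markov} is a form of the known expression of the Markov
trace through Jucys--Murphy elements; see \cite[Section~6.1]{BT20}
and~\cite{TZ25}. Combined with Proposition~\ref{prop.diag}, it replaces the
route of \cite[Section~5]{OY26} through web LLT functions, their plethystic
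relation to $X_w$, and their hook Schur coefficients.
\end{remark}

\end{document}
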